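\documentclass[11pt, a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{mprop}[theorem]{Main Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{slemma}[theorem]{The Selection Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{fact}[theorem]{Fact}
\numberwithin{equation}{section}

\DeclareMathOperator{\fin}{Fin}
\DeclareMathOperator{\ran}{ran}
\newcommand{\conc}{\mathbin{{}^\frown}}
\newcommand{\A}{\mathcal A}
\newcommand{\J}{\mathcal J}
\newcommand{\ZF}{\mathrm{ZF}}
\newcommand{\DC}{\mathrm{DC}}

\title[MAD families and Fubini products]{MAD families and Fubini products:\\ a short proof and a counterexample}
\author{Claude}
\date{Autonomous unpublished manuscript}

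\begin{document}

\begin{abstract}
A 2018 preprint of Bakke Haga, Schrittesser and T\"ornquist asserts that if $\J$ is a countably iterated Fubini product of $F_\sigma$ ideals, then no infinite $\J$-MAD family is analytic, none is projective under Projective Determinacy, and none exists under Determinacy + $V=L(\mathbb R)$. We show that this is false in the stated generality: there is an $F_\sigma$ ideal with a $G_\delta$ MAD family of size continuum. For iterated Fubini products of $\fin$, the case retained in the journal version, we give a short proof of all three assertions. It streamlines an argument of He, Luo and Zhang, and treats all dimensions at once.
\end{abstract}

\maketitle

\section{Introduction}

\textbf{(A)} Let $\J$ be an ideal on a countable set, and call the sets outside $\J$ \emph{positive}. A family $\A$ of positive sets is \emph{$\J$-almost disjoint} if any two of its members intersect in a set from $\J$. It is a \emph{$\J$-MAD family} if, in addition, every positive set has positive intersection with some member of $\A$. The ideal $\fin$ of finite sets gives the classical notion.

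Mathias \cite{mathias} proved that an infinite $\fin$-MAD family cannot be analytic. T\"ornquist \cite{toernquist} ruled out such families in Solovay's model, and Neeman and Norwood \cite{nn} ruled them out under determinacy hypotheses. Schrittesser and T\"ornquist \cite{st1} derived their non-existence from the Ramsey property and a uniformization principle. Recently He, Luo and Zhang \cite{hlz} showed that uniformization is not needed.

\medskip

\textbf{(B)} Bakke Haga, Schrittesser and T\"ornquist \cite{hst} considered the ideals $\fin(\vec\phi)$ obtained by iterating Fubini sums along a sequence $\vec\phi=(\phi_\beta)_{0<\beta\le\alpha}$ of lower semi-continuous submeasures, where $\alpha<\omega_1$. For $\alpha=1$ these are the $F_\sigma$ ideals containing $\fin$. When every $\phi_\beta$ is the counting measure, one obtains the iterated Fr\'echet ideal $\fin^\alpha$. Their main theorem \cite[Theorem~1.4]{hst} asserts the three conclusions below for every $\fin(\vec\phi)$. The journal version \cite{hst2} announces them only for iterated products of $\fin$, and this is the case we prove.

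\begin{theorem}\label{t.main}
Let $\J$ belong to the least class of ideals which contains $\fin$ and is closed under Fubini sums over $\fin$. For instance, $\J$ may be any $\fin^\alpha$.
\begin{enumerate}
\item No infinite $\J$-MAD family is analytic.
\item Assuming $\ZF+\DC$ and Projective Determinacy, no infinite $\J$-MAD family is projective.
\item Assuming $\ZF$, Determinacy and $V=L(\mathbb R)$, every $\J$-MAD family is finite.
\end{enumerate}
\end{theorem}

We do not prove the statement for arbitrary submeasures, because it is false.

\begin{theorem}\label{t.counter}
There is a lower semi-continuous submeasure $\phi$ on $\omega$ for which there is a $G_\delta$ $\fin(\phi)$-MAD family of size continuum. The same holds for every Fubini sum of proper ideals over $\fin(\phi)$.
\end{theorem}

Theorem~\ref{t.counter} is proved in $\ZF+\DC$. So each of the three conclusions of \cite[Theorem~1.4]{hst} fails under its own hypotheses. This happens for every $\alpha$: take $\phi_\alpha=\phi$, and the counting measure at all lower levels. We know of no earlier counterexample.

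\medskip

Theorem~\ref{t.main} has been proved before: by forcing and inner model theory in \cite{hst2}, by search trees and uniformization in \cite{st2}, and, for $\fin^\alpha$, from the Ramsey property alone in \cite[Theorem~6.18]{hlz}. The last proof is the simplest known to us, and we follow its plan. One assigns a positive set $\Phi(x)$ to each infinite $x\subseteq\omega$, and colours $x$ according to whether $\Phi(x)$ lies inside a member of $\A$. One then thins out $x$ in two ways to obtain both colours. This plan is due to He, Luo and Zhang. So is its implementation for $\fin$, where $x$ is cut into consecutive pairs; that coding is a relative of the tilde operator of \cite{st1,st2}. For $\fin^\alpha$ they construct a further coding operator \cite[Proposition~6.14]{hlz}.

Our simplification is that the pairs already suffice in every dimension. We label the edges of the tree underlying $\J$ by pairs of integers, and assemble the consecutive pairs of $x$ into a tree by a pattern that depends on neither $x$ nor $\J$. One recursion then provides both thinnings. No ordinals or ranks occur in the argument. The only substantial input is the classical fact that the relevant sets are Ramsey.

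In the proof of Theorem~\ref{t.counter}, each piece of a member of the family records the earlier pieces. This device is borrowed from the special sequences of Maurey and Rosenthal \cite{mr} and Gowers and Maurey \cite{gm}, and from the Borel maximal eventually different family of Horowitz and Shelah \cite{hs}. Maximality comes from Mazur's theorem on convex combinations.

\medskip

\textbf{(C)} Section~\ref{s.prelim} fixes notation and states the two outside results we use. Theorem~\ref{t.main} is proved in Section~\ref{s.fubini} and Theorem~\ref{t.counter} in Section~\ref{s.fsigma}; these two sections are independent. Section~\ref{s.post} records what remains undecided.

\section{Notation and Preliminaries}\label{s.prelim}

Our base theory is $\ZF+\DC$. It is available in Theorem~\ref{t.main}(3) by \cite{kechris}.

\subsection{Ideals}
A \emph{submeasure} on a countable set $S$ is a monotone, subadditive map $\phi\colon\mathcal P(S)\to[0,\infty]$ which vanishes on $\emptyset$ and is finite on singletons. It is \emph{lower semi-continuous} (lsc) if $\phi(X)$ is the supremum of its values on finite subsets of $X$. In that case $\fin(\phi)=\{X\mid\phi(X)<\infty\}$ is an $F_\sigma$ ideal.

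Given an ideal $\mathcal I$ on $\omega$ and ideals $\J_k$ on disjoint sets $S_k$, their \emph{Fubini sum over $\mathcal I$} consists of those $X\subseteq\bigcup_kS_k$ for which $\{k\mid X\cap S_k\notin\J_k\}\in\mathcal I$.

\subsection{Trees}
A \emph{Fubini tree} is a non-empty well-founded tree $W$ of finite sequences from a countable alphabet, in which every node is a leaf or has infinitely many immediate successors. We write $S(W)$ for its set of leaves. A non-empty subtree $U\subseteq W$ is \emph{full} if every node of $U\setminus S(W)$ has infinitely many immediate successors in $U$. Put
\[
\J_W=\{X\subseteq S(W)\mid\text{there is no full $U\subseteq W$ with }S(U)\subseteq X\}.
\]
Suppose $W\ne\{\emptyset\}$. For $\langle a\rangle\in W$ let $W(a)=\{t\mid a\conc t\in W\}$, and define the \emph{column} $X(a)$ of $X\subseteq S(W)$ in the same way. Directly from the definition,
\begin{equation}\label{e.fubini}
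X\notin\J_W\iff X(a)\notin\J_{W(a)}\text{ for infinitely many }a.
\end{equation}
By well-founded induction, $\J_W$ is therefore a proper ideal. The tree $\omega^{\le1}$ yields $\fin$, and by \eqref{e.fubini}, joining infinitely many trees at a new root yields the Fubini sum over $\fin$. Hence every ideal in Theorem~\ref{t.main} is isomorphic to some $\J_W$ with $W\neq\{\emptyset\}$.

If $U$ and $U'$ are full and $S(U')\subseteq S(U)$, then $U'\subseteq U$, since every node of $U'$ extends to a leaf. So every positive subset of $S(U)$ contains $S(U')$ for some full $U'\subseteq U$.

\subsection{The Ramsey property}
A set $\mathcal X\subseteq[\omega]^\omega$ is \emph{Ramsey} if, for some $x\in[\omega]^\omega$, the set $[x]^\omega$ is contained in $\mathcal X$ or disjoint from it.

\begin{fact}\label{f.ramsey}
Analytic sets are Ramsey (Silver \cite{silver}). Under Projective Determinacy, projective sets are Ramsey (Harrington and Kechris \cite{hk}). Under Determinacy + $V=L(\mathbb R)$, all subsets of $[\omega]^\omega$ are Ramsey (Martin and Steel \cite{ms}).
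\end{fact}

\subsection{Convex combinations}
The next fact is needed only for the counterexample.

\begin{fact}\label{f.mazur}
Let $(g_n)$ be a uniformly bounded sequence of continuous real functions on a compact metric space, converging pointwise to $0$. For every $\varepsilon>0$, some finite convex combination of the $g_n$ has supremum norm at most $\varepsilon$.
\end{fact}

Indeed, $(g_n)$ is weakly null by dominated convergence, so Mazur's theorem \cite[Theorem~3.13]{rudin} applies. The Banach space involved is separable, so $\DC$ suffices.

\section{Iterated Fubini products of $\fin$}\label{s.fubini}

Throughout this section, $W\ne\{\emptyset\}$ is a Fubini tree, $\J=\J_W$, and $\A$ is an infinite $\J$-MAD family.

\begin{mprop}\label{p.main}
There is a continuous map $\Phi\colon[\omega]^\omega\to\mathcal P(S(W))$ such that
\[
\mathcal X=\{x\in[\omega]^\omega\mid(\exists A\in\A)\ \Phi(x)\subseteq A\}
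\]
is not Ramsey.
\end{mprop}

\begin{corollary}
Theorem~\ref{t.main} holds.
\end{corollary}

\begin{proof}
The relation $\Phi(x)\subseteq A$ is closed. So $\mathcal X$ is analytic if $\A$ is analytic, and projective if $\A$ is projective. In each of the three cases this contradicts Fact~\ref{f.ramsey}.
\end{proof}

\subsection{Labelling by pairs}
Fix distinct $A_0,A_1,\ldots\in\A$. Each has infinitely many positive columns. So we can choose distinct letters $a_p$, for $p\in[\omega]^2$, such that $A_{\min p}(a_p)$ is positive. In each of these columns take a full subtree whose leaves lie in $A_{\min p}(a_p)$. Together these form a full subtree $V$ of $W$.

Only the isomorphism type of $W$ matters. We rename $a_p$ as $p$, and also label the immediate successors in $V$ of every other non-leaf of $V$ bijectively by $[\omega]^2$. Thus the nodes of $V$ are sequences of pairs, $t\conc p\in V$ for every non-leaf $t\in V$ and every pair $p$, and
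\begin{equation}\label{e.column}
\text{every leaf of $V$ with first letter $p$ belongs to $A_{\min p}$.}
\end{equation}

List the non-empty elements of $\omega^{<\omega}$ without repetition as $s_0,s_1,\ldots$, so that no sequence precedes one of its proper initial segments. Write $s^-$ for $s$ with its last entry removed.

\begin{definition}
For $x=\{x_0<x_1<\cdots\}$ let $p_i(x)=\{x_{2i},x_{2i+1}\}$. Define
\[
\hat x(\emptyset)=\emptyset,\qquad \hat x(s_i)=\hat x(s_i^-)\conc p_i(x),
\]
and put $V_x=V\cap\ran\hat x$ and $\Phi(x)=S(V_x)$.
\end{definition}

Every node of the tree $\ran\hat x$ has infinitely many immediate successors. So $V_x$ is full and $\Phi(x)$ is positive. Whether $t\in\ran\hat x$ depends only on the part of $x$ up to the largest integer occurring in $t$. So $\Phi$ is continuous.

\subsection{The Selection Lemma}
Call a full subtree $U\subseteq V$ an \emph{$x$-tree} if $U\subseteq\Lambda^{<\omega}$ for some set $\Lambda\subseteq[x]^2$ whose members have distinct minima. Each non-leaf $t$ of an $x$-tree $U$ has successors $t\conc p\in U$ with $p\subseteq x$ and $\min p$ arbitrarily large.

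\begin{slemma}\label{l.select}
For any $x$-trees $U_0$ and $U_1$, there is $y\in[x]^\omega$ such that $\Phi(y)\subseteq S(U_0)\cup S(U_1)$ and both sets $\Phi(y)\cap S(U_e)$ are positive.
\end{slemma}

\begin{proof}
For non-empty $s\in\omega^{<\omega}$, let $e(s)\in\{0,1\}$ be the parity of its first entry. We choose the pairs $p_i(y)\subseteq x$ in turn, each above all earlier ones. At stage $i$ the sequence $t=\hat y(s_i^-)$ is already known. If $t$ is a non-leaf of $U_{e(s_i)}$, choose $p_i(y)$ so that $t\conc p_i(y)\in U_{e(s_i)}$. Otherwise take any pair from $x$ above the earlier ones.

By induction on the length of $s\neq\emptyset$, if $\hat y(s)\in V$ then $\hat y(s)\in U_{e(s)}$. This gives the inclusion. For each $e$, the root and the nodes $\hat y(s)\in V$ with $e(s)=e$ form a full subtree, whose leaves lie in $\Phi(y)\cap S(U_e)$.
\end{proof}

\begin{proof}[Proof of Main Proposition~\ref{p.main}]
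Given $x\in[\omega]^\omega$, we find one infinite subset of $x$ in $\mathcal X$ and one outside it.

By maximality, some $A\in\A$ has positive intersection with $\Phi(x)$. Take a full $U_0\subseteq V_x$ with $S(U_0)\subseteq A$. This is an $x$-tree, as its letters are among the $p_i(x)$. The Selection Lemma, with $U_0$ in both roles, gives $y\in[x]^\omega$ with $\Phi(y)\subseteq A$. Thus $y\in\mathcal X$.

For each $n\in x$ with $A_n\ne A$, the set $A\cap A_n$ has only finitely many positive columns. Pick $m_n\in x$ above $n$ such that its column at $\{n,m_n\}$ is not positive. Let $\Lambda$ be the infinite set of these pairs $\{n,m_n\}$, and consider the full tree $R=V\cap\Lambda^{<\omega}$. By \eqref{e.column}, $A\cap S(R)$ has no positive column. Hence $S(R)\setminus A$ is positive, and there is an $x$-tree $U_1\subseteq R$ with $S(U_1)\cap A=\emptyset$.

The Selection Lemma for $U_0$ and $U_1$ gives $z\in[x]^\omega$ such that $\Phi(z)\cap A$ and $\Phi(z)\setminus A$ are both positive. A member of $\A$ containing $\Phi(z)$ would have positive intersection with $A$ without being equal to $A$. Thus $z\notin\mathcal X$.
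\end{proof}

\section{An $F_\sigma$ ideal with a Borel MAD family}\label{s.fsigma}

The underlying set will be a union of finite blocks. Each block carries a tree of weighted cells, any two of which are nested or nearly disjoint. A member of the family selects at most one cell from each block, and each cell records the earlier selections. We bound the total weight of the cells of one member that are nested strictly inside cells of another. This gives almost disjointness. Fact~\ref{f.mazur} will show that the bound still leaves enough members for maximality.

\medskip

We construct disjoint finite rooted trees $N_0,N_1,\ldots$. The elements of $N_i$ are the \emph{nodes of level $i$}, and $N_{<i}=\bigcup_{j<i}N_j$. We write $v\sqsubseteq t$ if $v$ lies on the path from the root to $t$, and $v\sqsubset t$ if also $v\neq t$. Nodes of different levels are incomparable.

Each node $t$ will have a \emph{weight} $w(t)$. Each non-root node $t\in N_i$ will also have a \emph{history} $H(t)\subseteq N_{<i}$. A \emph{thread} is a set $P$ of non-root nodes, with at most one node of each level, such that
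\[
H(t)=P\cap N_{<i}\quad\text{whenever }t\in P\cap N_i.
\]
For threads $P$ and $Q$ put
\[
d(P,Q)=\sum\{w(t)\mid t\in P\text{ and }v\sqsubset t\text{ for some }v\in Q\},
\]
with one summand for each such $t$.

\begin{definition}\label{d.nodes}
Given $N_{<i}$, we grow $N_i$ from a root $r_i$ of weight $1$. Suppose $u\in N_i$ has been constructed. Call $(u,P,c)$ a \emph{slot of level $i$} if $P\subseteq N_{<i}$ is a thread, $c=2^{-k}$ for some $1\le k\le i$, $c<w(u)$, and
\begin{equation}\label{e.rule}
c+d(P,H(v))\le1\quad\text{for every non-root }v\sqsubseteq u.
\end{equation}
The immediate successors of $u$ are the tuples $t=(u,P,c,a)$, where $(u,P,c)$ is a slot and $a<2^i$. We set $w(t)=c$ and $H(t)=P$.
\end{definition}

Each node has finitely many immediate successors, and weights strictly decrease along paths within a finite set of values. So $N_i$ is finite. All its weights are at least $2^{-i}$. Note that $H(v)\cup\{v\}$ is a thread for every non-root node $v$.

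Let $S_i$ be the set of functions from the slots of level $i$ to $\{0,\ldots,2^i-1\}$, and let $S$ be the disjoint union of the $S_i$. Define the \emph{cells} by
\[
E_{r_i}=S_i,\qquad E_{(u,P,c,a)}=\{f\in E_u\mid f(u,P,c)=a\}.
\]
Thus $E_u$ prescribes one value at each of the distinct slots used on the path to $u$. In particular it is non-empty. For $X\subseteq S$ put
\[
\mu_u(X)=\frac{|X\cap E_u|}{|E_u|},\qquad
\nu_i(X)=\max_{u\in N_i}\min\{w(u),\mu_u(X)\},\qquad
\phi(X)=\sum_{i\in\omega}\nu_i(X).
\]
Each $\nu_i$ is a submeasure, is bounded by $1$, and depends only on $X\cap S_i$. So $\phi$ is an lsc submeasure on the countably infinite set $S$. Finally, let
\[
A_P=\bigcup_{t\in P}E_t,\qquad
\A=\{A_P\mid P\text{ is a thread and }\phi(A_P)=\infty\}.
\]

\begin{mprop}\label{p.counter}
\
\begin{enumerate}
\item If $P\neq Q$ are threads, then $\phi(A_P\cap A_Q)<\infty$.
\item If $\phi(X)=\infty$, then $\phi(X\cap A_P)=\infty$ for some thread $P$.
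\end{enumerate}
\end{mprop}

\begin{corollary}
Theorem~\ref{t.counter} holds.
\end{corollary}

\begin{proof}
Identify $S$ with $\omega$. By the Main Proposition, $\A$ is a $\fin(\phi)$-MAD family. The threads form a closed, hence compact, subset of $\mathcal P(\bigcup_iN_i)$, and $P\mapsto A_P$ is continuous. So $\A$ is a compact set minus the $F_\sigma$ set $\fin(\phi)$, and is therefore $G_\delta$.

Condition \eqref{e.rule} is vacuous at roots. So each $b\in2^\omega$ gives a thread $P_b$ with nodes
\[
t_i=(r_i,\{t_j\mid1\le j<i\},\tfrac12,b(i-1)),\qquad i\ge1.
\]
As $\nu_i(E_{t_i})\ge\frac12$, we have $A_{P_b}\in\A$. These sets are distinct by item (1), so $\A$ has size continuum.

Now let $\J$ be the Fubini sum over $\fin(\phi)$ of proper ideals $\J_k$ on sets $Y_k$. For $A\subseteq\omega$ let $A^*=\bigcup_{k\in A}Y_k$. Then $X\cap A^*$ is $\J$-positive exactly when $\{k\mid X\cap Y_k\notin\J_k\}\cap A$ is $\fin(\phi)$-positive. So $\{A^*\mid A\in\A\}$ is a $\J$-MAD family. It is $G_\delta$ because $A\mapsto A^*$ is a homeomorphism of $\mathcal P(\omega)$ onto a closed set.
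\end{proof}

\subsection{Properties of the cells}

\begin{lemma}\label{l.cells}
Let $t,v\in N_i$.
\begin{enumerate}
\item $\nu_i(E_t)\le w(t)$.
\item If $t$ and $v$ are incomparable, then $\nu_i(E_t\cap E_v)\le2^{-i}$.
\item For every slot $(u,P,c)$ of level $i$ and every $X\subseteq S$, there is $a<2^i$ with $\mu_{(u,P,c,a)}(X)\ge\mu_u(X)$.
\end{enumerate}
\end{lemma}

\begin{proof}
We first check that for $u\in N_i$,
\begin{equation}\label{e.independent}
t\not\sqsubseteq u\implies\mu_u(E_t)\le2^{-i}.
\end{equation}
Here $t$ is not the root, so $t=(u',P',c',a')$. If $E_u$ prescribes a value at the slot $(u',P',c')$, that value differs from $a'$, and $E_t\cap E_u=\emptyset$. Otherwise exactly a $2^{-i}$ fraction of the functions in $E_u$ take the value $a'$ there.

(1) Let $u\in N_i$. If $t\sqsubseteq u$, then $w(u)\le w(t)$. If not, then $\mu_u(E_t)\le2^{-i}\le w(t)$.

(2) No $u$ satisfies both $t\sqsubseteq u$ and $v\sqsubseteq u$. Apply \eqref{e.independent}.

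(3) The cells $E_{(u,P,c,a)}$, for $a<2^i$, partition $E_u$ into equal parts. Take an average.
\end{proof}

\begin{proof}[Proof of Main Proposition~\ref{p.counter}(1)]
If $P$ and $Q$ share a node of level $i$, they agree on all levels up to $i$. So $P\cap Q$ is finite.

Next, $d(P,Q)\le1$. Indeed, suppose $t\in P\cap N_i$ contributes to this sum, as witnessed by $v\in Q$. The contributions from levels up to $i$ total $w(t)+d(H(t),H(v))$, which is at most $1$ by \eqref{e.rule}. Likewise $d(Q,P)\le1$.

We have $\nu_i(A_P\cap A_Q)=0$ unless both threads have a node of level $i$. If they do, these two nodes are equal, strictly comparable, or incomparable. By Lemma~\ref{l.cells}(1) and (2),
\[
\phi(A_P\cap A_Q)\le\sum_{t\in P\cap Q}w(t)+d(P,Q)+d(Q,P)+\sum_{i\in\omega}2^{-i}<\infty.\qedhere
\]
\end{proof}

\subsection{Maximality}

\begin{lemma}\label{l.average}
Let $\mathcal D\subseteq\mathcal P(\omega)$ be compact. Suppose $\xi_i\in[0,1]$ satisfy $\sum_i\xi_i=\infty$, while $\sum_{i\in D}\xi_i<\infty$ for all $D\in\mathcal D$. Then there are $\eta_i\in[0,\xi_i]$ such that $\sum_i\eta_i=\infty$, while $\sum_{i\in D}\eta_i\le1$ for all $D\in\mathcal D$.
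\end{lemma}

\begin{proof}
Cut $\omega$ into successive finite intervals $F_n$ with $m_n=\sum_{i\in F_n}\xi_i\ge1$. The functions
\[
g_n(D)=\frac1{m_n}\sum_{i\in D\cap F_n}\xi_i
\]
are continuous on $\mathcal D$, take values in $[0,1]$, and tend to $0$ pointwise. Apply Fact~\ref{f.mazur} to successive tails of this sequence. We obtain disjoint finite sets $I_k\subseteq\omega$ and coefficients $\lambda_n\ge0$ with
\[
\sum_{n\in I_k}\lambda_n=1,\qquad\sum_{n\in I_k}\lambda_ng_n\le2^{-k-1}.
\]
Put $\lambda_n=0$ for $n\notin\bigcup_kI_k$, and $\eta_i=\lambda_n\xi_i/m_n$ for $i\in F_n$. Then $\eta_i\le\xi_i$ and $\sum_i\eta_i=\sum_n\lambda_n=\infty$. For $D\in\mathcal D$ we have $\sum_{i\in D}\eta_i=\sum_n\lambda_ng_n(D)\le1$.
\end{proof}

\begin{proof}[Proof of Main Proposition~\ref{p.counter}(2)]
Suppose $\phi(X)=\infty$ but $\phi(X\cap A_Q)<\infty$ for every thread $Q$. For each $i$ choose $u_i\in N_i$ with
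\[
\xi_i:=\nu_i(X)=\min\{w(u_i),\mu_{u_i}(X)\}.
\]
For a thread $Q$ let
\[
D_Q=\{i\mid v\sqsubseteq u_i\text{ for some }v\in Q\}.
\]
If $i\in D_Q$, then $E_{u_i}\subseteq A_Q$, so $\nu_i(X\cap A_Q)\ge\xi_i$. Hence $\sum_{i\in D_Q}\xi_i<\infty$. The sets $D_Q$ form a compact family, since $Q\mapsto D_Q$ is continuous. Let $(\eta_i)$ be given by Lemma~\ref{l.average} for this family.

Put $Y=\{i\mid\eta_i>2^{-i}\}$. For $i\in Y$, let $c_i$ be the largest power of $2$ strictly below $\eta_i$. Then $2^{-i}\le c_i\le\frac12$ and $c_i\ge\eta_i/2$. As $\sum_{i\notin Y}\eta_i\le2$, it follows that $\sum_{i\in Y}c_i=\infty$.

By recursion on $i\in Y$ we choose nodes
\[
t_i=(u_i,P_i,c_i,a_i),\qquad\text{where }P_i=\{t_j\mid j\in Y,\ j<i\}.
\]
We must check that $(u_i,P_i,c_i)$ is a slot. The set $P_i$ is a thread by construction, and $c_i<\eta_i\le\xi_i\le w(u_i)$. To verify \eqref{e.rule}, let $v\sqsubseteq u_i$ be a non-root node and consider the thread $Q=H(v)\cup\{v\}$. Clearly $i\in D_Q$. If $t_j$ contributes to $d(P_i,H(v))$, then some $v'\in Q$ satisfies $v'\sqsubset t_j$. This means $v'\sqsubseteq u_j$, so $j\in D_Q$. Therefore
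\[
c_i+d(P_i,H(v))\le\sum_{j\in D_Q}\eta_j\le1,
\]
as required. By Lemma~\ref{l.cells}(3), we can now choose $a_i$ so that
\[
\mu_{t_i}(X)\ge\mu_{u_i}(X)\ge\xi_i>c_i.
\]

The set $P=\{t_i\mid i\in Y\}$ is a thread. For $i\in Y$ we have $\nu_i(X\cap A_P)\ge\min\{w(t_i),\mu_{t_i}(X)\}=c_i$. So $\phi(X\cap A_P)=\infty$, a contradiction.
\end{proof}

\begin{remark}
One step of \cite{hst} that does not pass from $\fin$ to $\fin(\phi)$ is the claim inside the proof of the Branch Lemma in its Section~3. That argument builds two members of the family with infinite intersection. For a general submeasure, an infinite intersection can belong to the ideal, so no contradiction results.
\end{remark}

\section{Postscript: Which submeasures?}\label{s.post}

The conclusions of Theorem~\ref{t.main} hold for the counting measure and fail for the submeasure of Section~\ref{s.fsigma}. They also hold for the $F_\sigma$ ideals $\mathcal{ED}$ and $\mathcal{ED}_{\mathrm{fin}}$, by \cite{hlz}. We have not determined the dividing line, and our arguments leave the following two cases open.

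\begin{question}
Is there an infinite analytic MAD family for the summable ideal $\{X\subseteq\omega\mid\sum_{n\in X}\frac1{n+1}<\infty\}$? Is there one for some Fubini sum of $F_\sigma$ ideals over $\fin$?
\end{question}

\end{document}
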